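\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,enumitem,booktabs}
\usepackage[a4paper,textwidth=6.35in,textheight=9.15in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}

\title[Optimal bounds for solvable automorphism groups]{Optimal Bounds for Solvable Automorphism Groups of Function Fields over Finite Fields}
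\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F/\F_q$ be a function field of genus $g_F\ge2$ and characteristic $p$. Stichtenoth, Xing and Xing proved that a solvable subgroup of $\Aut(F/\F_q)$ has order at most $12q^2(q-1)(g_F-1)$ for $q\ge4$, and that a $p$-subgroup has order at most $5q(g_F-1)$.

We determine the best possible constant in both bounds, for every prime power $q$. For solvable groups it is $O(q^{3/2})$. It equals $2r^3(r-1)/(r-2)$ if $q=r^2\ge9$, and $4q(q-1)/(q-4)$ if $q\ge5$ is prime. For $p$-groups it is $O(q^{1/2})$.

We also determine the asymptotic constant for solvable groups. For every $q\ge4$ the optimal bound is attained in infinitely many genera. For $q=2$ and $q=3$ the optimal constants are $12$ and $48$, while the asymptotic constants are $21/2$ and $24$. Finally, the bound for solvable groups holds for all $p$-solvable groups, apart from Hurwitz groups over four prime fields.
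\end{abstract}

\maketitle

\section{Introduction}

How large can a group of automorphisms of a function field be in comparison with the genus? In characteristic zero the answer is due to Hurwitz: a function field of genus $g_F\ge2$ has at most $84(g_F-1)$ automorphisms, and the constant $84$ is optimal.

Over an algebraically closed field of characteristic $p$ there is no linear bound, even for $p$-groups \cite{St}. For solvable groups in odd characteristic, Korchm\'aros and Montanucci \cite{KM} proved a bound of order $g_F^{3/2}$ for ordinary function fields. Kazemifard \cite{Ka} recently extended it to positive $p$-rank and found the best coefficient.

Now let $q=p^e$, and consider only the automorphisms of a function field $F/\F_q$ that are defined over $\F_q$. For abelian groups, the asymptotically optimal bound was found by Ma, Xing and Xing \cite{MXX}. For solvable groups $G$ and $p$-groups $P$, Stichtenoth, Xing and Xing \cite[Theorems 4.6 and 4.10]{SXX} discovered that linear bounds hold:
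\[
 |G|\le 12q^2(q-1)(g_F-1)\quad(q\ge4),\qquad |P|\le 5q(g_F-1).
\]
They also constructed solvable groups in arbitrarily large genus for which $|G|/(g_F-1)$ is at least $2q(q-1)/(q-2)$ if $q\ge5$, and at least $2r^3(r-1)/(r-2)$ if $q=r^2\ge9$. For $q=2,3,4$ their lower bounds are $6/11$, $24/11$ and $20/3$. Thus the best constant for solvable groups was known to lie between $q$ and $q^3$ in order of magnitude, and between $q^{3/2}$ and $q^3$ for square $q$.

We find its exact value. Put $C_2=12$, $C_3=48$, $C_4=36$ and
\begin{equation}\label{eq:Cq}
 C_q=\begin{cases}
 \dfrac{4q(q-1)}{q-4},& q=p\ge5,\\[9pt]
 \dfrac{2r^3(r-1)}{r-2},& q=r^2\ge9,\\[9pt]
 \dfrac{2q^2(q-1)}{(q-1)\sqrt{pq}-2},& e\ge3\text{ odd}.
 \end{cases}
\end{equation}
We prove in Theorem~\ref{thm:solvable} that every solvable subgroup $G\le\Aut(F/\F_q)$ satisfies
\begin{equation}\label{eq:main}
 |G|\le C_q(g_F-1),
\end{equation}
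and that equality occurs for every $q$.

To state the result for $p$-groups, put $t=\lfloor e/2\rfloor$, $C_2'=4$, $C_3'=9/2$, $C_4'=8$ and, for $q\ge5$,
\begin{equation}\label{eq:Cqp}
 C_q'=\begin{cases}
 \dfrac{2q}{2^t-1},& p=2\text{ and $e$ odd},\\[9pt]
 \dfrac{2p^{2t+1}}{(p-1)p^t-2},&\text{otherwise}.
 \end{cases}
\end{equation}
Then $|P|\le C_q'(g_F-1)$, and again equality occurs for every $q$ (Theorem~\ref{thm:pgroup}). Over a prime field this gives $|P|\le5(g_F-1)$.

The second half of the paper concerns large genus. Put
\[
 C_2^\infty=\tfrac{21}2,\qquad C_3^\infty=24,\qquad C_q^\infty=C_q\quad(q\ge4).
\]
We show that $|G|\le C_q^\infty(g_F-1)$ for all solvable $G$ once $g_F>10$, and that equality holds in infinitely many genera (Theorem~\ref{thm:asymptotic}). In particular, the Hermitian tower of \cite{SXX} is optimal for square $q\ge9$. For every other $q$ we improve the lower bound of \cite{SXX} to its best possible value.

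As further results, we describe all cases of equality in \eqref{eq:main} for square $q\ge9$. We also prove \eqref{eq:main} for $p$-solvable groups, unless $q\in\{5,11,13,17\}$ and $|G|=84(g_F-1)$. This replaces the constant $21q^2(q-1)$ of \cite[Theorem 6.5]{SXX}.

Several ingredients come from earlier work. The reduction to one chief factor is that of \cite{SXX}. Induction on a minimal normal subgroup is also used in \cite{KM,Ka}. Kazemifard \cite[Sections 3 and 4]{Ka} has a version of our Lemma~\ref{lem:local}(b) and a similar division into cases over an algebraically closed field. The values $48$, $56$ and $80$, and the extremal field of genus five for $q=5$, appear there. Lemma~\ref{lem:square} is a divisibility form of an estimate of Stichtenoth \cite{St} and Lehr and Matignon \cite{LM}. Our towers adapt \cite[Proposition 5.1]{SXX}. In place of the Frobenius elements of an invariant set of places, we divide out an element of degree one that is centralized by a Hall subgroup. For related ways of cutting towers, see \cite{Sc,HMR}. For $q=5$ we use a parity argument of Koch and Venkov \cite{KV}.

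Section~\ref{sec:prelim} collects the preliminaries, and Section~\ref{sec:towers} gives a criterion for infinite towers. The upper bounds are proved in Section~\ref{sec:upper} and the asymptotic lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:further} treats the equality case and $p$-solvable groups.

\section{Preliminaries}\label{sec:prelim}

A \emph{pair} $(F,G)$ consists of a function field $F$ of genus $g_F\ge2$ with full constant field $\F_q$, and a subgroup $G\le\Aut(F/\F_q)$. It is called solvable, or $p$-solvable, if $G$ is. We write
\[
 \rho=\rho(F,G)=\frac{|G|}{g_F-1}.
\]
If $M\trianglelefteq G$ and $F^M$ has genus at least two, we say that $(F,G)$ is a \emph{cover} of $(F^M,G/M)$. The cover is \emph{unramified} if $F/F^M$ is. A \emph{point} of a function field $K/\F_q$ is a place of $K\overline{\F}_q$. Its degree is the degree of the place of $K$ below it, and points of degree one are called rational.

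\subsection{Ramification theory}
Let $(F,G)$ be a pair, let $N\trianglelefteq G$, and put $K=F^N$ and $H=G/N$. For a point $P$ of $K$, let $H_P$ be its stabilizer. Let $e_P$ and $d_P$ be its ramification index and different exponent in $F/K$, and put $w_P=d_P/e_P$. The Hurwitz genus formula reads
\begin{equation}\label{eq:hurwitz}
 \rho=\frac{2|H|}{\eps},\qquad\text{where}\qquad
 \eps:=\frac{2g_F-2}{|N|}=2g_K-2+\sum_Pw_P>0 .
\end{equation}
Keeping only the orbit of one branch point $P$, we obtain
\begin{equation}\label{eq:orbit}
 \frac2\rho\ge\frac{2g_K-2}{|H|}+\frac{w_P}{|H_P|}.
\end{equation}
By \eqref{eq:hurwitz}, passing to a cover cannot increase $\rho$, and it preserves $\rho$ exactly when the cover is unramified.

\begin{lemma}\label{lem:local}
Let $P$ be a branch point of $F/K$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p\nmid|N|$, then $w_P=1-1/e_P$. If $N$ is an elementary abelian $\ell$-group with $\ell\ne p$, then $e_P=\ell$ and $\ell\mid q^{\deg P}-1$.
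\item Let $N$ be a $p$-group. Let $I\le N$ be the inertia group of a point $Q$ above $P$, let $j\ge1$ be its first lower ramification break, and let $m$ be the prime-to-$p$ part of $|H_P|$. Then $m$ divides $j(|I/I_{j+1}|-1)$, and
\[
 w_P\ge(j+1)\Bigl(1-\frac1{e_P}\Bigr)\ge\frac{2m}{m+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Dedekind's different theorem and the fact that tame inertia is cyclic, with Frobenius acting as the $q^{\deg P}$-th power.

For (b), the group $G_Q$ maps onto $H_P$ with kernel $I$. So it contains an element of order $m$. This element acts on $I_j/I_{j+1}\subset\overline{\F}_q$ as multiplication by $\zeta^j$, where $\zeta$ has order $m$ \cite[Ch.~IV, Proposition 9]{Se}. This gives the divisibility, and hence $e_P\ge1+m/j$. Hilbert's different formula now yields
\[
 w_P\ge(j+1)\Bigl(1-\frac1{e_P}\Bigr)\ge\frac{(j+1)m}{m+j}\ge\frac{2m}{m+1}.\qedhere
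\]
\end{proof}

The next lemma is the source of the square roots in \eqref{eq:Cq} and \eqref{eq:Cqp}.

\begin{lemma}\label{lem:square}
Let $K=\F_q(x)$, and let $N$ be a $p$-group of order $n$. Assume that the pole of $x$ is the only branch point, and that it is totally ramified with a single break $D+1$. Let $V$ be the group of translations $x\mapsto x+\beta$ in $H$. Then $2g_F=(n-1)D$, and $|V|$ divides $D^2$. If $n=2$ and $|V|=D^2$, then $q$ is a square.
\end{lemma}

\begin{proof}
The genus follows from \eqref{eq:hurwitz}. Let $U\le G$ be the preimage of $V$, let $Q$ be the pole of $x$ in $F$, and let $\pi$ be a prime element at $Q$. An element $\sigma\ne1$ of the $p$-group $U$ fixes no point other than $Q$. Put $i(\sigma)=v_Q(\sigma\pi-\pi)\ge2$.

On $N\setminus\{1\}$ we have $i(\sigma)=D+2$. The average of $i(\sigma)$ over a nontrivial coset of $N$ equals the corresponding number for a translation of $K$, which is $2$ \cite[Ch.~IV, Proposition 3]{Se}. Hence $i(\sigma)=2$ on $U\setminus N$.

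Let $\chi$ be the character of $U$ on the $\ell$-adic Tate module of the Jacobian of $F$, for a prime $\ell\ne p$. Weil's fixed point formula gives $\chi(\sigma)=2-i(\sigma)$ for $\sigma\ne1$ \cite[Ch.~VI, \S4]{Se}. Therefore
\[
 \langle\chi,\chi\rangle=\frac{(n-1)^2D^2+(n-1)D^2}{n|V|}=\frac{(n-1)D^2}{|V|}.
\]
This is an integer, so $|V|$ divides $D^2$. If $n=2$ and $|V|=D^2$, the representation is absolutely irreducible. Frobenius commutes with $U$, so it acts as a scalar. This scalar is rational because the trace is an integer, and its absolute value is $\sqrt q$.
\end{proof}

\subsection{Class groups and $L$-polynomials}
Let $\Cl(K)$ be the divisor class group of $K$, let $\Cl^0(K)$ be its degree zero part, and let $h_K=|\Cl^0(K)|=L_K(1)$. If $E/K$ is abelian and unramified with constant field $\F_q$, the Artin map sends $\Cl^0(K)$ onto $\Gal(E/K)$.

Let $E/K$ be Galois with constant field $\F_q$. Then
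\[
 L_E(T)=L_K(T)\prod_{\psi\ne1}L(T,\psi)^{\psi(1)},
\]
where $\psi$ runs over the nontrivial irreducible characters. By Weil's theorem, each $L(T,\psi)$ is a polynomial with algebraic integer coefficients, and its reciprocal roots have absolute value $\sqrt q$. Its degree is $(2g_K-2)\psi(1)$ if $E/K$ is unramified; see \cite[Ch.~9]{Ro}. It follows that if $L(T,\psi)=\sum c_iT^i$ has degree $2n$, and $c_n$ is real and nonzero, then
\begin{equation}\label{eq:FE}
 c_{2n-i}=q^{n-i}\,\overline{c_i}\qquad\text{for all } i.
\end{equation}
We also use Ihara's bound \cite{Ih}: a function field of genus $g$ over $\F_q$ has at most
\begin{equation}\label{eq:ihara}
 q+1+\tfrac12\Bigl(\sqrt{(8q+1)g^2+4(q^2-q)g}-g\Bigr)
\end{equation}
rational places.

\subsection{Automorphism groups in genus zero and one}\label{subsec:small}
By Dickson's classification \cite[Theorem A.8]{HKT}, a $p$-solvable subgroup $H\le\Aut(\F_q(x)/\F_q)=\PGL_2(\F_q)$ belongs to at least one of the following types.
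\begin{enumerate}[label=(\Roman*)]
\item $H$ fixes a rational point. After a change of coordinate,
\[
 H=\{x\mapsto\alpha x+\beta:\alpha\in\mu_m,\ \beta\in V\},
\]
where $m\mid q-1$ and $V$ is an $\F_p(\mu_m)$-subspace of $\F_q$. We put $v=|V|$. Then $m\mid v-1$.
\item $H$ has a cyclic subgroup of index at most two and of order prime to $p$.
\item $H$ is $A_4$, $S_4$ or $A_5$, and $p\nmid|H|$.
\item $p=3$, and $H$ is conjugate over $\overline{\F}_q$ to $\PSL_2(\F_3)$ or $\PGL_2(\F_3)$. It has one orbit of length $4$ and one of length $6$, and all other orbits are regular.
\end{enumerate}
Cyclic subgroups have order at most $q+1$. The list shows that, with at most two exceptions, all points $P$ satisfy
\begin{equation}\label{eq:stab}
 |H_P|\le q\quad(p=2),\qquad |H_P|\le\max\{q,6\}\quad(p\text{ odd}).
\end{equation}

Next let $K/\F_q$ have genus one, and choose a rational point as origin. Translations act freely, so a point stabilizer $H_P$ embeds in the group of $\F_q$-automorphisms of the elliptic curve. The order of this group divides $24$. It is at most $12$ for $p=3$ and at most $6$ for $p\ge5$. For $p=2$ it is $2$ unless the curve is supersingular. In that case the group lies in $\SL_2(\F_3)$, whose only involution is $-1$; see \cite[Theorem III.10.1 and Appendix A]{Si}.

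If $e$ is odd, the $\F_q$-endomorphism algebra is an imaginary quadratic field. For a supersingular curve with $p=2$ this field is $\Q(\sqrt{-1})$ or $\Q(\sqrt{-2})$ \cite[Theorem 4.1]{Wa}. So for odd $e$ we have $|H_P|\le6$, and $|H_P|\in\{1,2,4\}$ if $p=2$.

Finally, if $p=2$ and $4$ divides $|H_P|$, then $P$ is rational. Indeed, the curve is supersingular and $H_P$ contains a map $Q\mapsto Q_0-Q$, which has only one fixed point.

\section{Unramified pro-\texorpdfstring{$\ell$}{l} towers}\label{sec:towers}

For a pro-$\ell$ group $\cG$, let $d(\cG)$ and $r(\cG)$ be the dimensions of $H^1(\cG,\F_\ell)$ and $H^2(\cG,\F_\ell)$. Imposing one further relation increases $r-d$ by at most one. An element has \emph{depth} at least $n$ if it lies in the term $D_n$ of the Zassenhaus filtration. We use the Golod--Shafarevich theorem in the following form \cite[\S7.7]{Ko}.

\begin{theorem}\label{thm:GS}
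Let $\cG\ne1$ be a finite $\ell$-group. Then $r(\cG)>d(\cG)^2/4$. If $\cG$ has a pro-$\ell$ presentation with $d=d(\cG)$ generators and relations of depths at least $n_1,n_2,\dots$, then $1-d\tau+\sum_i\tau^{n_i}>0$ for $0<\tau<1$.
\end{theorem}

Let $K/\F_q$ be a function field and let $\ell$ be a prime. Let $\Sigma$ be a finite set of places, empty if $\ell=p$. Let $\Gamma=\Gamma(K,\ell,\Sigma)$ be the Galois group of the maximal pro-$\ell$ extension of $K$ that is unramified outside $\Sigma$ and has ramification indices dividing $\ell$. This extension contains the constant $\Z_\ell$-extension, so there is a surjection $\deg:\Gamma\to\Z_\ell$. Put $\theta=1$ if $\ell\ne p$ and $\Sigma=\varnothing$, and $\theta=0$ otherwise. Then
\begin{equation}\label{eq:deficiency}
 r(\Gamma)-d(\Gamma)\le|\Sigma|+\theta-1 .
\end{equation}
We recall the standard argument. Let $Y$ be the curve of $K$ with $\Sigma$ removed, and let $\Pi$ be the maximal pro-$\ell$ quotient of $\pi_1(Y)$. With coefficients in $\F_\ell$, we have $H^1(\Pi)=H^1(Y)$ and $H^2(\Pi)\hookrightarrow H^2(Y)$. There are exact sequences
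\[
 0\to H^{i-1}(\overline Y)_{\mathrm{Frob}}\to H^i(Y)\to H^i(\overline Y)^{\mathrm{Frob}}\to0 ,
\]
where $H^1(\overline Y)$ is finite and $\dim H^2(\overline Y)=\theta$. Hence
\begin{equation}\label{eq:H2}
 \dim H^2(Y)\le\dim H^1(Y)+\theta-1.
\end{equation}
Finally, $\Gamma$ is obtained from $\Pi$ by imposing one relation for each place of $\Sigma$.

\begin{definition}
A solvable pair is \emph{extendable} if it has unramified solvable covers of arbitrarily large genus.
\end{definition}

\begin{proposition}\label{prop:tower}
Let $(E,G)$ be a solvable pair, let $\ell$ be a prime, and let $B\trianglelefteq G$ satisfy $\ell\nmid|B|\,h_{E^B}$. Let $s$ be the $\ell$-rank of $\Cl^0(E)$. Let $k$ be the order of a Sylow $\ell$-subgroup of $G$; if $G$ fixes a rational place, one may take $k=1$ instead. Put $\theta=0$ if $\ell=p$, and $\theta=1$ otherwise. If
\[
 s\ge2+2\sqrt{k+\theta},
\]
then $(E,G)$ is extendable.
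\end{proposition}

\begin{proof}
Let $\Omega/E$ be the extension with group $\Gamma=\Gamma(E,\ell,\varnothing)$. By maximality, $\Omega/E^G$ is Galois. Let $\Delta$ be its group, so that $\Delta/\Gamma=G$.

Choose a Hall $\ell'$-subgroup of $G$. It contains $B$. By the Schur--Zassenhaus theorem it lifts to a subgroup $\widetilde A\le\Delta$. The map $\deg$ is $\Delta$-invariant, and fixed points lift under a coprime action. So there is $\phi\in\Gamma$ of degree $1$ that commutes with $\widetilde A$. The $\Delta$-conjugates of $\phi$ form at most $k$ conjugacy classes of $\Gamma$. If $G$ fixes a rational place, we may instead take for $\phi$ a Frobenius element of that place, and then there is only one class.

Let $\cG$ be the quotient of $\Gamma$ by the closed subgroup generated by all $\Delta$-conjugates of $\phi$. By \eqref{eq:deficiency},
\[
 r(\cG)\le d(\cG)+k+\theta-1.
\]
The Frattini quotient of $\Gamma$ is $\Cl(E)/\ell$, of dimension $s+1$. On $\Cl^0(E)$ the operator $\sum_{\sigma\in B}\sigma$ factors through $\Cl^0(E^B)$. Hence $B$ fixes no nonzero vector of $\Cl^0(E)/\ell$, and its fixed space in $\Cl(E)/\ell$ is a line. All conjugates of $\phi$ map into this line, so $d(\cG)=s$. The hypothesis gives $r(\cG)\le s^2/4$, and $\cG$ is infinite by Theorem~\ref{thm:GS}.

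The terms of the Frattini series of $\cG$ define finite unramified $\ell$-extensions of $E$ of unbounded degree. They are Galois over $E^G$ with solvable group. Their constant field is $\F_q$ because $\deg\phi=1$.
\end{proof}

\section{Upper bounds for solvable automorphism groups}\label{sec:upper}

\subsection{Upper bounds for solvable subgroups}
Call a pair $(F,G)$ \emph{basic} if $G$ has a minimal normal subgroup $N$ such that $F^N$ has genus at most one.

\begin{lemma}\label{lem:basic}
Every pair with $\rho>1$ is a cover of a basic pair.
\end{lemma}

\begin{proof}
By \eqref{eq:hurwitz}, $F^G$ has genus at most one. Choose $M\trianglelefteq G$ maximal such that $F^M$ has genus at least two. Then $(F^M,G/M)$ is basic.
\end{proof}

In the next four propositions, $(F,G)$ is a basic $p$-solvable pair. We use the notation $N$, $K$, $H$, $\eps$ of \eqref{eq:hurwitz}, and we let $b\ge1$ be the number of branch points of $F/K$. Either $N$ is an elementary abelian $p$-group, or $p\nmid|N|$. If $G$ is solvable, then $N$ is an elementary abelian $\ell$-group for some prime $\ell$, and it is an irreducible $\F_\ell[H]$-module. For $p=2$, the group $G$ is always solvable, by the Feit--Thompson theorem.

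We use the following consequences of the definition of $C_q$ without further comment. We have $C_q>4q$ for all $q$, $C_q>34$ for $q\ge3$, and $C_q\ge48$ for odd $q$. If $q\ge9$ is not prime, then $C_q\ge108$, and also $C_q>6q$ when $q$ is odd.

\subsubsection{The case $g_K=1$}

\begin{proposition}\label{prop:elliptic}
If $g_K=1$, then $\rho\le\min\{72,C_q\}$.
\end{proposition}

\begin{proof}
Let $P$ be a branch point. By \eqref{eq:orbit},
\begin{equation}\label{eq:elliptic}
 \rho\le2|H_P|/w_P .
\end{equation}
For odd $p$ we have $|H_P|\le12$ and $w_P\ge1/2$, so $\rho\le48$. For $p=2$ we have $w_P\ge2/3$, so $\rho\le3|H_P|$. This is at most $12$ for odd $e$ and at most $72$ for even $e$. Only the case $q=4$, $|H_P|=24$ remains.

If $\ell=2$, then $w_P\ge3/2$ by Lemma~\ref{lem:local}(b), and $\rho\le32$. Suppose that $\ell\ne2$. Since $P$ is rational, $\ell=3$. Write $H=A\rtimes H_P$, where $A$ consists of translations. The order of $A$ is odd and at most $9$, and the quaternion subgroup of $H_P$ acts freely on $A\setminus\{0\}$. Thus $A$ is a normal $3$-subgroup of $H$, and so it acts trivially on $N$.

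The inertia group of $P$ in $N$ is therefore $H$-stable, and hence equals $N$. So the point $Q$ of $F$ above $P$ is rational, and $9$ divides $|G_Q|$. This is impossible, because the action of $G_Q$ on the cotangent line at $Q$ is a homomorphism to $\F_4^\times$ whose kernel is a $2$-group.
\end{proof}

\subsubsection{The case $g_K=0$ and $p\nmid|N|$}
We say that a pair $(F,G)$ is \emph{of Hurwitz type} if $F^G$ is rational and $F/F^G$ is tame with exactly three branch points, of indices $2$, $3$ and $7$. Then $\rho=84$ and $p\notin\{2,3,7\}$. Moreover $G$ is perfect, since a cyclic subextension of prime degree would be tame with at most one branch point.

\begin{proposition}\label{prop:tame}
Assume that $g_K=0$, that $p\nmid|N|$, and that $(F,G)$ is not of Hurwitz type. Then $\rho\le C_q$. The inequality is strict if $q\ge9$ is not prime, and $\rho\le21/2$ if $q=2$.
\end{proposition}

\begin{proof}
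Since $\eps=-2+\sum(1-1/e_P)>0$, we have $b\ge3$.

Let $p$ be odd. If $p\nmid|H|$, then $F/F^G$ is tame. The classical enumeration of Hurwitz shows that $\rho\le48$ for every type other than $(2,3,7)$. So assume that $H$ is of type (I) with $v>1$, or of type (IV).

In type (I), some branch point is finite, and its orbit has at least $v$ points. If $v\ge5$, then $\eps\ge v/2-2$, and
\[
 \rho\le\frac{4v(v-1)}{v-4}=4v+12+\frac{48}{v-4}.
\]
The right-hand side is $C_q$ if $q$ is prime. Otherwise it is at most $\max\{80,4q+22\}<C_q$.

In the remaining cases $p=3$, so each branch point has $e_P=2$ or $e_P\ge4$. If $v=3$, then $|H|\le6$ and $\eps\ge1/4$. Indeed, this is clear for $b\ge5$; for $b=4$ some index is at least $4$; and for $b=3$ the indices are equal and at least $4$. In type (IV), either $b\ge6$, or $b=4$ with equal indices at least $4$. So $\eps\ge1$. In both cases $\rho\le48$.

Now let $p=2$. Then $\eps=b(1-1/\ell)-2$ with $\ell\ge3$. If $H$ is of type (I) with $v\ge4$, then $b\ge v$ and $\rho\le3vm/(v-3)$. For $v=4$ this equals $12m$, where $m$ divides $\gcd(3,q-1)$. For $v=8$ it is less than $34$, and for $v\ge16$ it is less than $4q$. Otherwise $H$ is of type (II). Some branch point then has $|H_P|\le2$, so $|H|\le2b$. If $b=3$, then $\ell\ge5$ and $\rho\le30$. If $b\ge4$, then $\rho\le4b/(2b/3-2)\le24$. This settles all even $q\ge4$.

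Finally let $q=2$. By Lemma~\ref{lem:local}(a), no branch point is rational. If $|H|=6$, the only non-regular orbit of non-rational points has length two. So $b\ge6$ and $\rho\le6$. Let $|H|\le3$. If $b\ge4$, then $\eps\ge2/3$. If $b=3$, the branch points have degree three, so $\ell=7$ and $\eps=4/7$. Hence $\rho\le21/2$.
\end{proof}

\subsubsection{The case where $g_K=0$ and $N$ is a $p$-group}

\begin{proposition}\label{prop:wildmany}
Assume that $g_K=0$, that $N$ is a $p$-group, and that $b\ge2$. Then $\rho\le\max\{4q,18\}$, and $\rho\le12$ if $q=2$.
\end{proposition}

\begin{proof}
Each branch point has $w_P\ge4/3$ if $p$ is odd. If $p=2$, it has $w_P=1$ or $w_P\ge3/2$.

Let $b\ge3$. Some branch point satisfies \eqref{eq:stab}, and $|H|\le b|H_P|$. For odd $p$ we have $\eps\ge4b/3-2\ge2b/3$, so $\rho\le3\max\{q,6\}$. For $p=2$ and $b\ge4$ we have $\eps\ge b/2$, so $\rho\le4q$. For $p=2$ and $b=3$ we have $|H|\le6$ and $\eps\ge1$, so $\rho\le12$.

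Let $b=2$. The subgroup of $H$ fixing both branch points has index at most two. It is cyclic of order $m\le q+1$, with $p\nmid m$. If $m=1$, then $\eps\ge1/2$ and $\rho\le8$. If $m\ge2$, then Lemma~\ref{lem:local}(b) gives $\eps\ge2(m-1)/(m+1)$. Hence
\[
 \rho\le\frac{2m(m+1)}{m-1}\le\max\{12,2m+6\}\le2q+8.\qedhere
\]
\end{proof}

Suppose now that $b=1$. The branch point is rational and fixed by $H$, so $H$ is of type (I) and we may take the branch point to be the pole of $x$. Since $N$ is abelian, its ramification groups there are normal in $G$. Each is therefore $N$ or $1$, and Lemma~\ref{lem:square} applies. In its notation, and by Lemma~\ref{lem:local}(b),
\begin{equation}\label{eq:onepoint}
 \rho=\frac{2vm}{\eps},\qquad \eps=D-\frac{D+2}{n},\qquad v\mid D^2,\qquad m\mid(D+1)(n-1).
\end{equation}

\begin{proposition}\label{prop:wildone}
In this situation $\rho\le C_q$, and $\rho<4q$ if $q\le3$. If $q=r^2\ge9$, equality requires $v=q$, $m=q-1$ and $D=n=r$.
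\end{proposition}

\begin{proof}
The quantity $\eps$ increases strictly with $D$ and with $n$. Also
\[
 \eps=\frac{g_F-1}{g_F}\cdot\frac{n-1}{n}\cdot D\ge\frac D4 .
\]

\emph{The case $v=1$.} If $D\ge2$, then $\eps\ge1/2$. If $D=1$, then $n=2g_F+1\ge5$ and $\eps=1-3/n$. Hence $\rho\le4m<4q$ unless $(D,n)=(1,5)$. In that case $p=5$, $m\mid8$ and $\rho\le40$.

\emph{The case $1<v<q$.} Let $k=|\F_p(\mu_m)|$. Then $m\le k-1$ and $k\le v\le q/k$. Since $D\ge\sqrt v$,
\[
 \rho\le8(k-1)\sqrt v\le\frac{8(k-1)v}{\sqrt k}\le\frac{8(k-1)}{k^{3/2}}\,q<4q .
\]

\emph{The case $v=q$.} Now $R:=p^{\lceil e/2\rceil}$ divides $D$. Thus $\eps\ge2(R-1)/3$ for odd $p$, and $\eps\ge R/2-1$ for $p=2$. If $q$ is an odd prime, this gives $\rho\le3q$. If $q\in\{2,4\}$, then $\eps\ge1$: either $n=2$ and $\eps=g_F-1$, or $n\ge4$ and $D\ge2$. So $\rho\le2q(q-1)$ for these two fields.

Let $q\ge8$ be non-prime. Put $n_0=R$ if $e$ is even, and $n_0=q$ if $e$ is odd. Then \eqref{eq:Cq} can be written as
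\[
 C_q=\frac{2q(q-1)}{\eps_0},\qquad \eps_0=R-\frac{R+2}{n_0}<R .
\]
It suffices to show that $\eps(q-1)/m>\eps_0$ unless $(m,D,n)=(q-1,R,n_0)$.

Suppose that $m<q-1$. For odd $p$ we get $\eps(q-1)/m\ge4(R-1)/3$. This is at least $R$ if $R\ge4$, and it exceeds $\eps_0=4/3$ if $q=9$. For $p=2$ we get $\eps(q-1)/m\ge3(R/2-1)$. This is at least $R$ if $R\ge8$, and it exceeds $\eps_0=5/2$ if $q=16$. For $q=8$ we have $m=1$ and $7\eps>R$.

Suppose that $m=q-1$ and $D\ge2R$. If $n\ge3$ or $D\ge3R$, then $\eps\ge R$. Otherwise $q-1$ divides $2R+1$. This fails for $q=8$, and it fails for $q\ge16$ because $2R+1<q-1$.

Finally, suppose that $m=q-1$ and $D=R$. If $e$ is even, then $R-1$ divides $n-1$. If $e$ is odd, then $\gcd(R+1,q-1)$ divides $\gcd(pq-1,q-1)=p-1$. It therefore divides $2$, and $q-1$ divides $2(n-1)$. Since $n$ is a power of $p$, we get $n\ge n_0$ in both cases. So $\eps\ge\eps_0$, with equality only for $n=n_0$.
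\end{proof}

\begin{theorem}\label{thm:solvable}
Let $F/\F_q$ have genus $g_F\ge2$, and let $G\le\Aut(F/\F_q)$ be solvable. Then
\[
 |G|\le C_q(g_F-1).
\]
For every $q$ there is an example with equality.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic} we may assume that the pair is basic. It is not of Hurwitz type, so the bound follows from Propositions~\ref{prop:elliptic}--\ref{prop:wildone}. Examples with equality are given in Propositions~\ref{prop:q2} and~\ref{prop:q3} for $q\le3$, and in Propositions~\ref{prop:kummer}--\ref{prop:DL} for $q\ge4$.
\end{proof}

\subsection{The constant fields \texorpdfstring{$\F_2$ and $\F_3$}{F2 and F3}}
Over these two fields the optimal constant is attained only in small genus.

\begin{proposition}\label{prop:q2}
Let $q=2$. A solvable pair with $\rho>21/2$ has $g_F=3$, $\rho=12$ and $L_F(T)=(1-T+2T^2)^3$. Such a pair exists.
\end{proposition}

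\begin{proof}
Assume first that $(F,G)$ is basic. If $g_K=1$, then \eqref{eq:elliptic} forces $|H_P|=4$ and $\ell\ne2$. Then $P$ is rational, contrary to Lemma~\ref{lem:local}(a). So $g_K=0$, and Propositions~\ref{prop:tame} and~\ref{prop:wildone} give $\ell=2$ and $b\ge2$.

By the proof of Proposition~\ref{prop:wildmany}, either $b=3$, or $b=2$ and $m=3$. In both cases $\eps\ge1$. Hence $H=\PGL_2(\F_2)$ and $\eps<8/7$. The irreducible module $N$ has order $2$ or $4$, so $2\eps\in\Z$. Thus $\eps=1$ and $\rho=12$. The branch points are either the three rational points, with $e_P=2$ and $w_P=1$, or the two points of degree two, with $e_P=4$ and $w_P=3/2$. In both cases the only break is $1$.

Each quadratic subextension of $F/K$ is therefore given by $y^2+y=f$, for a unique $f$ whose poles are simple and lie at branch points. If $|N|=2$, then $f=x+1/x+1/(x+1)+c$, which is not invariant under $x\mapsto x+1$. So $|N|=4$ and $g_F=3$. The three functions $f$ have sum zero, and they are permuted cyclically by $\sigma:x\mapsto1+1/x$. Each defines a field of genus one, and so has degree two.

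These three fields have exactly two rational places each. For $b=2$, the values of $f$ at the three rational points have sum zero and are not all zero, so exactly one of them vanishes. For $b=3$, we may take $f=x+\sigma x+c$. Summing the conjugates gives $c=0$, so $f(1)=1$. It follows that $L_F(T)=(1-T+2T^2)^3$. In particular, $F$ has no rational place.

By the Riemann--Roch theorem, every divisor class of degree three now contains a place. Such a place lies over one of the two places of degree three of $K$, and $H$ interchanges these. Hence $G$ is transitive on the classes of degree three.

It remains to show that a solvable cover $(F',G')$ of $(F,G)$ with $\rho>21/2$ has $F'=F$. It is unramified, since otherwise \eqref{eq:orbit} gives $2/\rho\ge\frac16+\frac23\cdot\frac1{24}>\frac4{21}$. The Artin map sends the classes of degree three $G$-equivariantly onto $\Gal(F'/F)^{\mathrm{ab}}$. So $G$ acts transitively on this group by automorphisms, and the group is trivial. By solvability, $F'=F$.

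For existence, take the Klein quartic in the form
\begin{equation}\label{eq:klein}
 X^4+Y^4+Z^4+X^2Y^2+Y^2Z^2+Z^2X^2+XYZ(X+Y+Z)=0 .
\end{equation}
It is smooth over $\F_2$ and invariant under $\GL_3(\F_2)$ \cite{El}, which contains $S_4$.
\end{proof}

\begin{proposition}\label{prop:q3}
Let $q=3$. A solvable pair with $\rho>24$ has $\rho=48$ and genus $2$ or $10$. Such a pair exists.
\end{proposition}

\begin{proof}
Assume first that $(F,G)$ is basic. By \eqref{eq:elliptic} and Propositions~\ref{prop:wildmany} and~\ref{prop:wildone}, we have $g_K=0$ and $\ell\ne3$. Then $\eps=b(1-1/\ell)-2\ge2/5$, so $|H|\ge6$.

If $\eps<1$, then $b\in\{3,5\}$. All orbits of a Klein four-group have even length, so $H\cong S_3$. Its non-regular orbits consist of the four rational points. This forces $b=3$ and $\ell=2$, which is impossible. Hence $\eps\ge1$, and therefore $H=\PGL_2(\F_3)$, $\eps<2$ and $b<8$. Branching at the four rational points alone would give $\ell=2$ and $\eps=0$. So the branch points are the six zeros of
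\[
 f_1=x^2+1,\qquad f_2=x^2+x-1,\qquad f_3=x^2-x-1,
\]
and $\ell=2$ by Lemma~\ref{lem:local}(a).

Modulo squares, $x\mapsto-1/x$ fixes $f_1$ and changes the signs of $f_2$ and $f_3$, while $x\mapsto x+1$ permutes the $f_i$ cyclically. Consequently:
\begin{itemize}
\item[$(*)$] a nontrivial $H$-stable subgroup of $\langle-1,f_1,f_2,f_3\rangle\le K^\times/K^{\times2}$ that does not contain $-1$ is generated by one of $\pm f_1f_2f_3$.
\end{itemize}
Thus $F$ is one of the fields $F^\pm$ of genus two defined by $y^2=\pm(x^6+x^4+x^2+1)$. The corresponding binary sextic $(X^9Z-XZ^9)/(X^3Z-XZ^3)$ is $\GL_2(\F_3)$-invariant. So both fields do occur, with $G=\GL_2(\F_3)$ and $\rho=48$. The element $-1\in G$ is the hyperelliptic involution $\iota$. The curve of $F^+$ has $8$ points over $\F_3$ and $14$ over $\F_9$. Hence $L_{F^\pm}(T)=(1\pm2T+3T^2)^2$, and the class numbers are $36$ and $4$.

Let $(F',G')$ be a solvable cover with $\rho>24$, and suppose that $M=\Gal(F'/F)\ne1$. Point stabilizers in $G$ have order at most $12$, so the cover is unramified by \eqref{eq:orbit}. We must show that $|M|=9$.

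Since $|\Cl(F)/2|\le8$, the maximal unramified abelian extension of $F$ of exponent two is $K(\sqrt{-1},\sqrt{f_1},\sqrt{f_2},\sqrt{f_3})$. By $(*)$ it meets $F'$ in $F$, so $M/M'$ has odd order. Thus $F=F^+$. The quaternion subgroup $Q_8\le G$ acts faithfully on the $3$-part of $\Cl^0(F)$, because $\iota$ acts as $-1$. Therefore $M/M'\cong\F_3^2$, and $Q_8$ is transitive on its nonzero elements. Let $F_1$ be the fixed field of $M'$.

The group $Q_8$ is also transitive on the eight rational places of $F$, since $\iota$ fixes none of them. So their Frobenius elements in $M/M'$ are either all zero or are the eight nonzero elements. For a character $\chi\ne1$ of $M/M'$, the linear coefficient of the quadratic polynomial $L(T,\chi)$ is accordingly $8$ or $-1$. The first value exceeds $2\sqrt3$. By \eqref{eq:FE}, $L(T,\chi)=1-T+3T^2$, and $h_{F_1}=36\cdot3^8$.

Thus the $2$-part of $\Cl^0(F_1)$ comes from $F$, and $M/M'$ acts trivially on it. If $M'/M''$ had even order, $M$ would therefore have a nontrivial abelian $2$-quotient. So $M/M''$ is a $3$-group.

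Suppose that $M'\ne1$. Then the largest quotient of $M/M''$ of nilpotency class two has order $27$. Its commutator subgroup is $\bigwedge^2\F_3^2$, on which $\SL_2(\F_3)$ acts trivially. Let $F_2$ be the corresponding field, of genus $28$. The three Weierstrass places of $F$ have degree two. They are fixed by $\iota$, so they split completely in $F_1$. They are permuted transitively by $\SL_2(\F_3)$, so they have a common Frobenius element in $\Gal(F_2/F_1)$.

Hence $54$ rational places of $F_1\F_9$ have the same Frobenius element in the cubic extension $F_2\F_9$. Twist this extension by a constant cubic character so that they split. We obtain a field of genus $28$ over $\F_9$ with at least $162$ rational places, whereas \eqref{eq:ihara} allows at most $123$. Hence $M'=1$.
\end{proof}

\subsection{Upper bounds for \texorpdfstring{$p$}{p}-subgroups}

\begin{theorem}\label{thm:pgroup}
Let $F/\F_q$ have genus $g_F\ge2$, and let $G\le\Aut(F/\F_q)$ be a $p$-group. Then
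\[
 |G|\le C_q'(g_F-1).
\]
For every $q$ there is an example with equality.
\end{theorem}

\begin{proof}
We may assume that the pair is basic, and then $|N|=p$. Note that $C_q'>2$ for all $q$, that $C_q'\ge9/2$ for $p=3$, and that $C_q'\ge16$ for even $q\ge8$.

First let $q\in\{2,4\}$. If $g_K=0$ or $g_F=2$, then $G$ preserves a rational subfield of index two, so $|G|\le2q$. If $K$ is ordinary of genus one, then $\rho\le4$ by \eqref{eq:elliptic}. If $K$ is supersingular and $g_F\ge3$, then $H$ contains no nontrivial translation. So $|H|\le2q$ by Section~\ref{subsec:small}, and $\rho\le|G|/2\le2q$.

Now let $q\notin\{2,4\}$. If $g_K=1$, then \eqref{eq:elliptic} gives $\rho\le p|H_P|/(p-1)$. This is at most $16$ for $p=2$, at most $9/2$ for $p=3$, and at most $5/4$ for $p\ge5$.

Let $g_K=0$, so that $H$ is a group of $v$ translations. If $b\ge2$, then $b\ge v$ and $\eps\ge2b(1-1/p)-2$. For odd $p$ this gives $\rho\le p/(p-2)$. For $p=2$ it gives $\rho\le4$ when $v\ge4$, and otherwise $\rho\le|G|\le4$.

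Let $b=1$. In the notation of Lemma~\ref{lem:square}, let $u$ be the $p$-part of $D$. Then
\[
 \rho=\frac{2pv}{(p-1)D-2},\qquad v\le\min\{q,u^2\}.
\]
If $(p-1)u<4$, then $\rho\le|G|\le pu^2$. This is at most $8$ for $p=2$ and equals $3$ for $p=3$. If $u\ge p^{t+1}$, then $\rho\le2pq/((p-1)p^{t+1}-2)$. This equals $C_q'$ if $q=3$, or if $p=2$ and $e$ is odd. In all other cases it is less than $C_q'$.

In the remaining range $4/(p-1)\le u\le p^t$, the function $\Phi(u)=2pu^2/((p-1)u-2)$ is increasing. So $\rho\le\Phi(p^t)$, which is $C_q'$ unless $p=2$ and $e$ is odd. In that case Lemma~\ref{lem:square} shows that $v\le u^2/2$ or $D\ge3u$. Since $2^t\ge4$, we get
\[
 \rho\le\frac{\Phi(2^t)}2=\frac{q}{2^t-2}<C_q'.
\]

For the examples we use fields $y^p-y=f(x)$ of the kind studied in \cite{GV}. Let $G$ consist of all lifts of the translations by the group $V$ in the following table.
\[
\begin{array}{llll}
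\toprule
 q & f & V & D\\ \midrule
 q=2,4 & x(x^4+x) & \F_q & 4\\
 q=3,\text{ or $p=2$ and $e\ge3$ odd} & x^{p^t}(x^q-x) & \F_q & p^{t+1}\\
 q=r^2\ge9 & ax^{r+1},\quad a^r=-a\ne0 & \F_q & p^t\\
 q\ge5,\text{ $p$ and $e$ odd} & x^2+2\sum_{i=1}^tx^{1+p^i} & \ker\Tr_{\F_q/\F_p} & p^t\\
\bottomrule
\end{array}
\]
The lifts are defined over $\F_q$ provided that $f(x+\beta)-f(x)$ lies in $\wp(\F_q[x])$ for all $\beta\in V$, where $\wp(z)=z^p-z$. In the first two rows this difference has the form $z^4-z$ or $z^q-z$. In the third it is $z^r-z+a\beta^{r+1}$ with $z=-a\beta^rx$, and the constant has trace zero. In the fourth it is congruent modulo $\wp(\F_q[x])$ to $2\Tr(\beta)x+f(\beta)$, and $\Tr f(\beta)=\Tr(\beta)^2$. In each row $\rho=2p|V|/((p-1)D-2)=C_q'$.
\end{proof}

\section{Asymptotic lower bounds for solvable automorphism groups}\label{sec:lower}

For each $q$ we construct an extendable pair with $\rho=C_q^\infty$. To bound $\ell$-ranks from below, we use the fact that the conorm is injective on $\ell$-torsion divisor classes in an extension of degree prime to $\ell$.

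\subsection{Towers over Kummer extensions of the rational function field}
Let $n=2$ if $q\ge5$ is prime, and let $n=3$ if $q=4$. Put $K=\F_q(x)$ and
\[
 E=K\bigl(\sqrt[n]{(x-a)/x}:a\in\F_q^\times\bigr).
\]
The radicands generate the group of functions that take the value $1$ at infinity and whose divisor is supported on the finite rational places. This group is stable under the affine group $H$ of order $q(q-1)$. So $E/K^H$ is Galois with a solvable group $G$. The infinite place splits completely in $E$, so $E$ has constant field $\F_q$. In \eqref{eq:hurwitz} we have $\eps=q(1-1/n)-2$, and hence $\rho(E,G)=C_q$.

\begin{proposition}\label{prop:kummer}
The pair $(E,G)$ is extendable for $q=4$ and for every prime $q\ge7$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:tower} with $B=\Gal(E/K)$.

For $q\ge7$ take $\ell=3$. The field $E$ contains the elliptic function field
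\[
 y^2=x(4x+1)(9x+1)(36x+1),
\]
since the four roots are distinct and the leading coefficient is $36^2$. With $X=1/x$ and $Y=y/x^2$ the equation becomes $Y^2=X^3+(7X+36)^2$, on which $(0,36)$ has order three. The translations of $x$ carry this subfield to $q$ distinct quadratic subfields. They give classes of order three on which $B$ acts through $q$ distinct characters. So $s\ge q$. Also $k\le(q-1)/2$, and $q\ge2+2\sqrt{(q+1)/2}$.

For $q=4$ take $\ell=2$, so that $k=4$ and $\theta=0$. The field $E$ contains the cubic extension of $K$ given by
\[
 y^3=\frac{x^2+x}{x^2+x+1},\qquad\text{equivalently}\qquad x^2+x=\frac{y^3}{y^3+1}.
\]
It has genus two and three rational Weierstrass places, whose differences span a group $(\Z/2\Z)^2$ of divisor classes. The group $B$ acts on this group through the Galois group of the cubic extension, without nonzero fixed vectors. The subfield has three distinct conjugates, one for each partition of $\F_4$ into two pairs. They give three non-isomorphic irreducible $B$-modules. Hence $s\ge6=2+2\sqrt4$.
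\end{proof}

\begin{proposition}\label{prop:five}
The pair $(E,G)$ is extendable for $q=5$.
\end{proposition}

\begin{proof}
Here $g_E=5$. The quadratic subextensions of $E/K$ of positive genus are the five conjugates of $y^2=x^4-1$, which has eight rational places. So $L_E(T)=(1+2T+5T^2)^5$ and $h_E=8^5$. The $16$ places above infinity are all the rational places of $E$.

\emph{Step 1: an unramified double cover.} Let $\Sigma$ be the set of finite rational places of $K$. Divide $\Gamma(K,2,\Sigma)$ by a Frobenius element at infinity. The resulting group has Frattini quotient $\Gal(E/K)\cong(\Z/2\Z)^4$. By \eqref{eq:deficiency} it has at most nine relations, whereas $(\Z/2\Z)^4$ needs ten. So it defines a proper unramified extension of $E$, which is Galois over $K^H$.

Inside this extension, choose a minimal $E'\ne E$ that contains $E$ and is Galois over $K^H$. Then $Z=\Gal(E'/E)$ is an irreducible $\F_2[H]$-module, so $|Z|=2$ or $|Z|\ge16$. In the second case some intermediate field has genus $65$ and $256$ rational places, whereas \eqref{eq:ihara} allows at most $184$. Hence $Z=\langle z\rangle$ has order two, and $E'$ has genus $9$ and $32$ rational places. Put $G'=\Gal(E'/K^H)$.

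\emph{Step 2: the class group of $E'$.} The group $B=\Gal(E'/K)$ has order $32$ and Frattini quotient $B/Z$. It is generated by inertia groups of order two, so it is not abelian. The subgroup of order five of $H$ acts irreducibly on $B/Z$, so the commutator form is nondegenerate. Thus $B$ is extraspecial. In characteristic $0$ or $5$, it has exactly one absolutely irreducible representation that is nontrivial on $z$, and this has degree four.

Let $\psi$ be its complex character. Then $L_{E'}(T)=L_E(T)L(T,\psi)^4$. The point counts and \eqref{eq:FE} give $L(T,\psi)=1+4T+5T^2$, so $h_{E'}=8^5\cdot10^4$. Since $5\nmid h_E$, the element $z$ acts as $-1$ on $U=\Cl^0(E')/5$. Therefore $U$ is an absolutely irreducible $B$-module of dimension four.

\emph{Step 3: an infinite $5$-tower.} Carry out the construction in the proof of Proposition~\ref{prop:tower} for $(E',G')$ and $\ell=5$. It suffices to show that the resulting group $\cG$ is infinite. Identify $B$ with its lift in $\widetilde A$. All complements of $\Gamma$ in $\Gamma B$ are conjugate, so $\Delta=\Gamma N_\Delta(B)$. Since $k=5$, the group $\cG$ is therefore the quotient of $\Gamma$ by the normal closure of elements $\phi_0=\phi,\phi_1,\dots,\phi_4$, all of which commute with $B$.

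Let $\Gamma_1$ be the quotient by the normal closure of $\phi_0$ alone. Its Frattini quotient is $U$, and $r(\Gamma_1)\le4$ by \eqref{eq:deficiency}. As $\phi_0$ is not in the Frattini subgroup, the five-term exact sequence shows that $H^2(\Gamma_1,\F_5)$ embeds in $H^2(\Gamma,\F_5)$. The latter embeds in $H^2(Y',\F_5)$, where $Y'$ is the curve of $E'$. The $z$-invariant part of this space is $H^2(Y,\F_5)$, where $Y$ is the curve of $E$. It vanishes by \eqref{eq:H2}, because $5\nmid h_E$.

Now $z$ acts as $-1$ on $H^1(\Gamma_1,\F_5)$. So all cup products of such classes are $z$-invariant, and hence zero. This means that the relations in a minimal presentation of $\Gamma_1$ have depth at least three \cite[Proposition 3.9.13]{NSW}.

For $i\le3$, the $B$-module $D_i(\Gamma_1)/D_{i+1}(\Gamma_1)$ is a quotient of $U^{\otimes i}$. Its fixed space is zero for $i=1,3$, since $z$ acts as $-1$. For $i=2$ it has dimension at most one, by Schur's lemma. Thus the images of $\phi_1,\dots,\phi_4$ have depth at least two. After multiplying three of them by suitable powers of the remaining one, we may assume that these three have depth at least three, and hence at least four.

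So $\cG$ has four generators, one relation of depth at least two, at most four of depth at least three, and three of depth at least four. The polynomial
\[
 1-4\tau+\tau^2+4\tau^3+3\tau^4
\]
takes the value $-67/625$ at $\tau=2/5$. By Theorem~\ref{thm:GS}, $\cG$ is infinite.
\end{proof}

\subsection{Towers over Hermitian and generalized Suzuki function fields}

\begin{proposition}\label{prop:DL}
If $q\ge8$ is not prime, there is an extendable pair with $\rho=C_q$.
\end{proposition}

\begin{proof}
For $q=r^2$, take the Hermitian function field $y^r+y=x^{r+1}$, of genus $r(r-1)/2$. The stabilizer of the pole of $x$ is solvable of order $r^3(r^2-1)$, so $\rho=C_q$. The proof of \cite[Theorem 5.6]{SXX} shows that this pair is extendable.

Let $q=pq_0^2$ with $q_0=p^t>1$. Consider the generalized Suzuki function field (see \cite{BC})
\[
 E=\F_q(x,y),\qquad y^q-y=x^{q_0}(x^q-x).
\]
For $c\in\F_q^\times$, the polynomial $cx^{q_0}(x^q-x)$ is congruent modulo $\wp(\F_q[x])$ to a polynomial of degree $pq_0+1$. So $E/\F_q(x)$ has degree $q$ and is totally ramified at infinity, with the single break $pq_0+1$. Thus $2g_E=(q-1)\sqrt{pq}$. The maps
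\[
 (x,y)\mapsto(\alpha x+\beta,\ \alpha^{q_0+1}y+\alpha\beta^{q_0}x+\gamma),\qquad \alpha\in\F_q^\times,\quad \beta,\gamma\in\F_q,
\]
form a solvable group $G$ of order $q^2(q-1)$ that fixes a rational place. Hence $\rho(E,G)=C_q$.

The $p$-rank of $E$ is zero by the Deuring--Shafarevich formula, and $h_E\ge(\sqrt q-1)^{2g_E}>1$. So some prime $\ell\ne p$ divides $h_E$. The group $B=\Gal(E/\F_q(x))$ acts on $\Cl^0(E)/\ell$ without nonzero fixed vectors. Since $\gcd(q_0+1,q-1)=\gcd(2,q-1)$, every $G$-orbit of nontrivial characters of $B$ has length $(q-1)/\gcd(2,q-1)\ge7$. Hence $s\ge7$, and Proposition~\ref{prop:tower} applies with $k=1$.
\end{proof}

\subsection{Towers over \texorpdfstring{$\F_3$ and $\F_2$}{F3 and F2}}

\begin{proposition}\label{prop:tower3}
For $q=3$ there is an extendable pair with $\rho=24$.
\end{proposition}

\begin{proof}
The elliptic function field $K$ given by $y^2=x^3-x+1$ has seven rational places. Its translation group $A$, together with $x\mapsto x+1$ and $y\mapsto-y$, generates a solvable group $H$ of order $42$.

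Let $U\le K^\times/K^{\times2}$ be generated by the functions whose divisor is supported on rational places. Since $h_K=7$ is odd, the valuations modulo two map $U$ onto the sum-zero subspace of $\F_2^7$, with kernel $\{\pm1\}$. Hence $W=[A,U]$ is an $H$-stable complement to $\{\pm1\}$. The field $E=K(\sqrt W)$ has constant field $\F_3$, and it is Galois over $K^H$ with a solvable group $G$. Here $\eps=7/2$, so $\rho(E,G)=24$.

One of $\pm x$ lies in $W$. The field $K(\sqrt{\pm x})$ has genus two and $7\pm1$ rational places. Its $L$-polynomial is therefore $L_K(T)(1\pm T+3T^2)$. So its class number is divisible by $\ell=5$ or by $\ell=3$, according to the sign. Its seven conjugates under $A$ are distinct, so $s\ge7$. Proposition~\ref{prop:tower} applies with $B=\Gal(E/K)$ and $k\le3$.
\end{proof}

\begin{proposition}\label{prop:tower2}
For $q=2$ there is an extendable pair with $\rho=21/2$.
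\end{proposition}

\begin{proof}
Let $E$ be the function field of \eqref{eq:klein}. Let $A\le\GL_3(\F_2)$ have order seven, and let $G$ be its normalizer, of order $21$. Then $\rho(E,G)=21/2$. By Proposition~\ref{prop:q2}, $L_E(T)=(1-T+2T^2)^3$. So $h_E=8$, and the numbers of places of degree $1,2,3,4$ are $0,7,8,0$. The places of degree three represent the eight classes of degree three. The places of degree two are pairwise inequivalent, since $E$ is not hyperelliptic.

By the genus formula, $A$ fixes exactly three points. It therefore fixes one place $P$ of degree three and permutes the other seven transitively. It follows that $G$ fixes $P$ and that $\Cl^0(E)\cong\F_2^3$, with $A$ transitive on the nonzero classes.

Let $\cG$ be the quotient of $\Gamma(E,2,\varnothing)$ by a Frobenius element of $P$. The corresponding extension is Galois over $E^G$. Since $\deg P$ is odd, its constant field is $\F_2$, and $\cG^{\mathrm{ab}}\cong\Cl^0(E)$. By \eqref{eq:deficiency} we have $r(\cG)\le3$, whereas $(\Z/2\Z)^3$ needs six relations. So $\cG$ is not abelian.

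Let $B$ be the largest quotient of $\cG$ of nilpotency class two, and let $E'/E$ be the corresponding extension. The commutator subgroup $B'$ is a nonzero quotient of the irreducible $A$-module $\bigwedge^2\F_2^3$, so $|B'|=8$. The squaring map $B/B'\to B'$ is nontrivial and $A$-equivariant, and therefore bijective.

Divide $B$ by a subgroup of index two in $B'$. In the quotient, squaring is a quadratic form on $\F_2^3$ that takes the value $1$ four times. Its polar form has a radical $\{0,\eta\}$. The quadratic form is nonzero at $\eta$, since otherwise it would take the value $1$ two or six times. Let $\psi$ be a faithful irreducible representation of this quotient of order $16$; it has degree two. Elements above $\eta$ act as $\pm\sqrt{-1}$. For elements $\sigma$ above the other six nonzero vectors, $\det(1-\psi(\sigma)T)$ equals $1-T^2$ in three cases and $1+T^2$ in three cases.

The Frobenius elements of the seven places of degree two run through the nonzero elements of $B/B'$. The same holds for the seven places of degree three other than $P$. So there are $a,c\in\{\pm\sqrt{-1}\}$ such that, modulo $T^5$,
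\[
 L(T,\psi)\equiv(1-T^3)^{-2}(1-aT^2)^{-2}(1-cT^3)^{-2}\equiv1+2aT^2+(2+2c)T^3-3T^4 .
\]
This $L$-function has degree eight. By \eqref{eq:FE}, its remaining terms are $(4-4c)T^5-8aT^6+16T^8$. Hence $L(1,\psi)=20-6a-2c$, and $|L(1,\psi)|^2$ is $16\cdot29$ or $32\cdot13$. So $h_{E'}$ is divisible by some $\ell\in\{13,29\}$.

Since $\ell\nmid h_E$, the group $B$ acts nontrivially on $\Cl^0(E')/\ell$. Using the action of $A$, we see that either all seven nontrivial characters of $B'$ occur in this module, or all seven of $B/B'$ occur. Thus $s\ge7$, and Proposition~\ref{prop:tower} applies to $(E',\Gal(E'/E^G))$ with $k=1$.
\end{proof}

\begin{theorem}\label{thm:asymptotic}
Let $q$ be any prime power. If $g_F>10$, then every solvable subgroup $G\le\Aut(F/\F_q)$ satisfies $|G|\le C_q^\infty(g_F-1)$. There are function fields $F_i/\F_q$ with $g_{F_i}\to\infty$, and solvable subgroups $G_i\le\Aut(F_i/\F_q)$, such that
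\[
 |G_i|=C_q^\infty(g_{F_i}-1)\qquad\text{for all } i .
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:solvable} and Propositions~\ref{prop:q2} and~\ref{prop:q3}. The sequences come from Propositions~\ref{prop:kummer}--\ref{prop:tower2}, since unramified covers preserve $\rho$.
\end{proof}

\section{Further results}\label{sec:further}

\subsection{The equality case over square fields}

\begin{theorem}
Let $q=r^2\ge9$. A solvable pair has $\rho=C_q$ if and only if it is an unramified cover of the pair formed by the Hermitian function field and the stabilizer of a rational place.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic} and Theorem~\ref{thm:solvable}, it suffices to identify the basic pairs $(F,G)$ with $\rho=C_q$. By Propositions~\ref{prop:elliptic}--\ref{prop:wildone}, $H$ is the full affine group. Moreover, $F/K$ corresponds to an $H$-stable subgroup $W\le\F_q[x]/\wp(\F_q[x])$ of order $r$, whose nonzero elements have reduced degree $r+1$.

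Let $f$ be a reduced representative of such an element, with leading coefficient $a$. If $\zeta^{r+1}=1$, then $f(\zeta x)-f(x)$ lies in $W$ and has smaller degree, so it is zero. Hence $f=ax^{r+1}+c$. Letting $\zeta$ range over $\F_q^\times$ in the same difference shows that $W=\F_r\,ax^{r+1}$.

The polynomial $a(x+1)^{r+1}-ax^{r+1}$ also lies in $W$, and it reduces to $(a^r+a)x+a$. So $a^r=-a$. Thus $F$ is given by $y^r-y=ax^{r+1}$, and the substitution $y=-az$ gives $z^r+z=x^{r+1}$. The group $G$ fixes the pole of $x$ and has order $r^3(r^2-1)$, so it is the full stabilizer.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-solvable automorphism groups}

\begin{theorem}\label{thm:psolvable}
Let $F/\F_q$ have genus $g_F\ge2$, and let $G\le\Aut(F/\F_q)$ be $p$-solvable. Then $|G|\le C_q(g_F-1)$, unless $q\in\{5,11,13,17\}$ and $(F,G)$ is of Hurwitz type. In that case $|G|=84(g_F-1)$.
\end{theorem}

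\begin{proof}
Suppose that $\rho>C_q$. Propositions~\ref{prop:elliptic}--\ref{prop:wildone} hold for $p$-solvable groups, so $(F,G)$ covers a basic pair of Hurwitz type. Hence $p\notin\{2,3,7\}$ and $C_q<84$. By \eqref{eq:Cq}, this leaves $q\in\{5,11,13,17\}$. A ramified cover would have $2/\rho\ge1/42+1/14$ by \eqref{eq:orbit}, that is, $\rho\le21$. So the cover is unramified, and $(F,G)$ is itself of Hurwitz type.
\end{proof}

The exception does occur for $q=11$. The Klein quartic has a model over $\Q(\sqrt{-7})$ on which all $168$ automorphisms are defined \cite{El}, and $11$ is a split prime of good reduction.

\section{Conclusion}

Table~\ref{tab:constants} lists the optimal constant $C_q$ for solvable groups, the asymptotic constant $C_q^\infty$, and a function field that attains $C_q$.

\begin{table}[htbp]
\centering
\caption{Optimal constants for solvable groups.}\label{tab:constants}
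\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
$q$ & $C_q$ & $C_q^\infty$ & Extremal function field\\
\midrule
$2$ & $12$ & $21/2$ & Klein quartic\\
$3$ & $48$ & $24$ & $y^2=x^6+x^4+x^2+1$\\
$4$ & $36$ & $36$ & Kummer, exponent $3$\\
$p\ge5$ & $4q(q-1)/(q-4)$ & $C_q$ & Kummer, exponent $2$\\
$r^2\ge9$ & $2r^3(r-1)/(r-2)$ & $C_q$ & Hermitian\\
$p^{2t+1}$, $t\ge1$ & $2q^2(q-1)/((q-1)\sqrt{pq}-2)$ & $C_q$ & generalized Suzuki\\
\bottomrule
\end{tabular}
\end{table}

Two related questions are not settled here. We do not determine the asymptotic constant for $p$-groups, and we do not decide whether the exception in Theorem~\ref{thm:psolvable} occurs for $q=5$, $13$ or $17$.

\end{document}
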